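\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\dtau}{\,d\tau}

\title{An elementary proof of polynomial decay\\ for the Becker-D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Murray and Pego on polynomial decay to subcritical equilibria of the Becker-D\"oring equations. The proof gains one power of time in the rate, and requires smallness only in the mass norm. It combines a weighted $\ell^1$ estimate with an energy estimate for finitely many fluxes, and uses no spectral theory, semigroups or interpolation spaces.
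\end{abstract}

\noindent
{\bf Keywords:} Becker-D\"oring equations, rate of decay to equilibrium, dissipation estimates.

\noindent
{\bf AMS Mathematics Subject Classification:} Primary: 34A35, 34D05. Secondary: 34D20, 82C05.

\section{Introduction}

The Becker-D\"oring equations describe clusters that grow and shrink by one particle at a time. The concentrations $c_i(t)$ of clusters of size $i$ obey
\begin{equation}\label{BD}
\dot c_i = J_{i-1}-J_i \quad (i\ge 2),\qquad
\dot c_1 = -J_1-\sum_{i=1}^\infty J_i,
\end{equation}
with fluxes
\begin{equation}\label{Flux}
J_i = a_ic_1c_i-b_{i+1}c_{i+1}.
\end{equation}
The positive numbers $a_i$ and $b_i$ are the rate coefficients for attachment and detachment of a particle. The mass $\varrho=\sum_i ic_i(t)$ is conserved. The basic mathematical theory is due to Ball, Carr and Penrose \cite{BCP}.

Setting every flux to zero gives the equilibria
\begin{equation}\label{Equilibrium}
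Q_i=\tilde Q_iz^i,\qquad\text{where}\quad \tilde Q_1=1,\quad a_i\tilde Q_i=b_{i+1}\tilde Q_{i+1}.
\end{equation}
An equilibrium is \emph{subcritical} if $0<z<z_s$, where $z_s$ is the radius of convergence of $\sum_i\tilde Q_iz^i$. We fix such an equilibrium and ask how quickly it attracts nearby solutions of the same mass. Write
\begin{equation}\label{hDef}
c_i=Q_i(1+h_i),
\end{equation}
and measure the perturbation in the spaces
\[
X_p:=\Big\{(h_i):\ \|h\|_{X_p}:=\sum_{i=1}^\infty i^pQ_i|h_i|<\infty,\quad \sum_{i=1}^\infty iQ_ih_i=0\Big\},\qquad p\ge1.
\]

For data with an exponential moment, Jabin and Niethammer \cite{JN} obtained a stretched exponential rate by an entropy method. Ca\~nizo and Lods \cite{CL} then obtained an exponential rate from a spectral gap for the linearized operator. Murray and Pego \cite[Theorem 1.1]{MP} treated data with only polynomial moments. For $m>0$, $k>m+2$ and $h(0)$ small in $X_{1+k}$, they showed that
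\begin{equation}\label{MPRate}
\|h(t)\|_{X_{1+m}}\le C_{k,m}(1+t)^{-(k-m-1)}\|h(0)\|_{X_{1+k}}.
\end{equation}
Their proof, the only one known to us, starts from the spectral results of \cite{CL}. It passes to polynomial weights through the operator decomposition of \cite{GMM} and an interpolation theorem modelled on \cite{Engler}. Nonlinear stability is proved by constructing evolution families, and Duhamel's formula then gives \eqref{MPRate}. Finer properties of the linearized equation appear in \cite{MPCutoff}.

Under further conditions on the coefficients, Ca\~nizo, Einav and Lods \cite{CEL,CELMoments} proved algebraic decay of the relative free energy and uniform bounds on moments. Their results allow large data, but the bounds are not proportional to the initial perturbation as in \eqref{MPRate}.

Our purpose is to derive \eqref{MPRate} directly from the differential equations. The argument gives the following stronger statement.

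\begin{theorem}\label{Thm:Main}
Assume \eqref{aBounds}--\eqref{aLimits} below, and fix $0<z<z_s$. There is a $\delta>0$, and for all real $0\le m\le k$ a constant $C_{k,m}$, with the following property. If $(c_i(t))$ is a solution (see Definition \ref{Def:Solution}) with $h(0)\in X_{1+k}$ and $\|h(0)\|_{X_1}<\delta$, then
\begin{equation}\label{MainRate}
\|h(t)\|_{X_{1+m}}\le C_{k,m}(1+t)^{-(k-m)}\|h(0)\|_{X_{1+k}}\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Since $\|h\|_{X_1}\le\|h\|_{X_{1+k}}$, this contains the theorem of Murray and Pego.

The central step is to show that the total flux $\sum_i|J_i|$ is integrable in time. We cut the system at a large size $R$. An energy estimate controls the first $R$ fluxes by the remaining ones, at the cost of a factor of roughly $(z_s/z)^{R/2}$. An $\ell^1$ estimate controls the remaining fluxes by the total flux, and gains a factor $r^{-R}$ for any $1<r<z_s/z$. For $r>(z_s/z)^{1/2}$ the gain exceeds the cost, and the estimates close. This is carried out in Section \ref{Sec:Stability}. In Section \ref{Sec:Decay} the same $\ell^1$ estimate and H\"older's inequality give the rate.

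Several ideas are borrowed, although the proof quotes no earlier result. Comparing $c_i$ with $\tilde Q_ic_1^i$ goes back to \cite{JN}. Lemma \ref{Lem:L1} is a variant of the dissipation estimates in \cite{MP}, and a similar ratio condition on weights occurs in \cite{CELMoments}. Lemma \ref{Lem:Energy} applies Krasovskii's classical device of using a norm of the velocity as a Lyapunov function. It rests on the symmetry exploited in \cite{CL} and, as there, on an inequality of Hardy type. The final passage from dissipation to a rate is standard for Markov semigroups; see for example \cite{CM}. What we add is the truncated flux energy and its coupling to weights whose growth is exponential only up to size $R$.

\subsection{Assumptions and Preliminaries}

The hypotheses on the coefficients are those of \cite{MP}. For some positive constants $\underline a$ and $\overline a$,
\begin{gather}
a_i\ge \underline a,\qquad a_i,\,b_i\le \overline a\, i\qquad\text{for all } i\ge1,\label{aBounds}\\
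\lim_{i\to\infty}\frac{a_{i+1}}{a_i}=1,\qquad \lim_{i\to\infty}\frac{b_i}{a_i}=z_s\in(0,\infty).\label{aLimits}
\end{gather}
We also use the same class of solutions, and include in the definition the standing assumption of \cite{MP} on the mass.

\begin{definition}\label{Def:Solution}
A solution is a sequence of continuous functions $c_i:[0,\infty)\to[0,\infty)$ that satisfies \eqref{BD} in time-integrated form, with
\begin{equation}\label{Mass}
\sum_{i=1}^\infty ic_i(t)=\varrho=\sum_{i=1}^\infty iQ_i\quad\text{for all }t\ge0.
\end{equation}
\end{definition}

By Dini's theorem the first series in \eqref{Mass} converges locally uniformly in $t$, so $\|h(t)\|_{X_1}$ is continuous. By \eqref{aBounds}, the series for the \emph{total flux}
\[
\Phi(t):=\sum_{i=1}^\infty|J_i(t)|
\]
also converges locally uniformly. Hence $\Phi$ is continuous, each $c_i$ is $C^1$, and
\begin{equation}\label{cDot}
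|\dot c_i|\le2\Phi\quad\text{for all }i\ge1.
\end{equation}

The letter $C$ denotes positive constants that depend only on $z$ and the coefficients. Any further dependence is shown by subscripts. We write $i\wedge n=\min\{i,n\}$ and $\|x\|_p=\sum_i i^p|x_i|$, so that $\|h\|_{X_p}=\|c-Q\|_p$.

From \eqref{Equilibrium} and \eqref{aLimits} we have $Q_{i+1}/Q_i\to z/z_s<1$. Thus there is a $\theta\in(0,1)$ with
\begin{equation}\label{QDecay}
Q_{i+l}\le C\theta^lQ_i\quad\text{for all }i,l\ge1.
\end{equation}
Fix, once and for all, numbers $r$ and $\bar z$ such that
\begin{equation}\label{rChoice}
(z_s/z)^{1/2}<r<z_s/z,\qquad z<\bar z<z_s/r.
\end{equation}
Then $r>1$ and $r\bar z<z_s$. The ratio test gives
\begin{equation}\label{Summable}
\sum_{i=1}^\infty i^pr^i\tilde Q_i\bar z^{\,i}<\infty\quad\text{for every }p,
\end{equation}
and by \eqref{aLimits} we may fix $\kappa>0$ and $N$ so that
\begin{equation}\label{Drift}
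a_i\bar z-b_i/r\le-\kappa a_i\quad\text{for all }i>N.
\end{equation}

\section{Nonlinear Stability Estimates in $X_1$}\label{Sec:Stability}

This section shows that a perturbation which starts small in $X_1$ stays small, and that its total flux is integrable in time. We work with the deviation from the equilibrium determined by the current value of $c_1$,
\[
v_i:=c_i-\tilde Q_ic_1^i.
\]
By \eqref{Flux} and \eqref{Equilibrium},
\begin{equation}\label{vFlux}
v_1=0,\qquad J_i=a_ic_1v_i-b_{i+1}v_{i+1}.
\end{equation}
We first check that $v$ measures the distance to $Q$.

\begin{lemma}\label{Lem:Equiv}
If $c_1\le\bar z$ and $p\ge1$, then $C_p^{-1}\|h\|_{X_p}\le\|v\|_p\le C_p\|h\|_{X_p}$.
\end{lemma}

\begin{proof}
The sequence $(c-Q)-v$ has entries $\tilde Q_i(c_1^i-z^i)$. By the mean value theorem and \eqref{Summable}, $\|(c-Q)-v\|_p\le C_p|c_1-z|$. It therefore suffices to bound $|c_1-z|$ by each of the two norms. Clearly $|c_1-z|\le\|c-Q\|_p$. Next, \eqref{Mass} gives
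\[
\sum_{i=1}^\infty iv_i=\sum_{i=1}^\infty i\tilde Q_i(z^i-c_1^i).
\]
The terms on the right all have the same sign, and the first is $z-c_1$. Hence $|c_1-z|\le\|v\|_1\le\|v\|_p$.
\end{proof}

The first of our two main estimates holds for a whole family of weights, with constants that do not depend on the weight.

\begin{lemma}[Weighted $\ell^1$ Estimate]\label{Lem:L1}
Suppose that $d_0=1$ and $0<d_i\le rd_{i-1}$ for $i\ge1$, and set
\[
w_i:=\sum_{j=1}^{i-1}d_j,\qquad M:=\sum_{i=2}^\infty w_i|v_i|,\qquad D:=\sum_{i=2}^\infty a_id_i|v_i|.
\]
If $c_1\le\bar z$ on $[s,t]$, then
\begin{equation}\label{L1}
M(t)+\kappa\int_s^tD\dtau\le M(s)+K\int_s^t\Phi\dtau,
\end{equation}
where $K>0$ depends only on $z$ and the coefficients.
\end{lemma}

\begin{proof}
For $i\ge2$ we have $\dot v_i=J_{i-1}-J_i-i\tilde Q_ic_1^{i-1}\dot c_1$. Multiply by the sign of $v_i$ and use \eqref{vFlux} and \eqref{cDot}. This gives, almost everywhere on $[s,t]$,
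\[
\frac{d}{d\tau}|v_i|\le I_{i-1}-I_i+2i\tilde Q_i\bar z^{\,i-1}\Phi,
\qquad I_i:=a_ic_1|v_i|-b_{i+1}|v_{i+1}|.
\]
Now multiply by the bounded weights $w_{i\wedge n}$, integrate, and sum by parts over $i\ge2$. This is legitimate because $\sum_i|I_i|\le C\|v\|_1\le C$. Since $w_1=0$ and $w_i\le ir^i$, we obtain from \eqref{Summable} that
\begin{equation}\label{Truncated}
\sum_{i=2}^\infty w_{i\wedge n}|v_i(t)|\le M(s)+\int_s^t\Big(\sum_{i=1}^{n-1}d_iI_i+C\Phi\Big)\dtau.
\end{equation}
Using first $v_1=0$, and then $d_{i-1}\ge d_i/r$, \eqref{Drift} and $d_i\le r^i$, we find
\[
\sum_{i=1}^{n-1}d_iI_i\le\sum_{i=2}^{n-1}(a_i\bar zd_i-b_id_{i-1})|v_i|
\le-\kappa\sum_{i=2}^{n-1}a_id_i|v_i|+C\sum_{i=2}^N|v_i|.
\]
The last sum is at most $C\Phi$, by induction from $v_1=0$ and $b_{i+1}|v_{i+1}|\le a_i\bar z|v_i|+|J_i|$. Insert this in \eqref{Truncated} and move the term containing $\kappa$ to the left. Monotone convergence as $n\to\infty$ gives \eqref{L1}.
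\end{proof}

The second estimate concerns the first $R$ fluxes, for an integer $R\ge2$. Let $q_j:=a_jQ_1Q_j=b_{j+1}Q_{j+1}$, and define
\[
E:=\Big(\sum_{j=1}^R\frac{J_j^2}{q_j}\Big)^{1/2},\qquad
T:=\sum_{j>R}|J_j|,\qquad
\beta_R:=1+\Big(\frac{b_{R+1}}{Q_{R+1}}\Big)^{1/2}.
\]
Being the norm of a $C^1$ vector, $E$ is locally Lipschitz in time.

\begin{lemma}[Energy Estimate]\label{Lem:Energy}
There is a $\lambda>0$, depending only on $z$ and the coefficients, such that for every $R\ge2$ and almost every $t$,
\begin{equation}\label{Energy}
\dot E+\lambda\Phi\le C\beta_RT+C_R\|h\|_{X_1}\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_jq_j<\infty$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\Phi-T=\sum_{j=1}^R|J_j|\le CE.
\end{equation}
By \eqref{hDef} we have $J_j=q_j(h_1+h_j-h_{j+1}+h_1h_j)$, and so
\[
E\dot E=\sum_{j=1}^RJ_j(\dot h_1+\dot h_j-\dot h_{j+1})+\sum_{j=1}^RJ_j(\dot h_1h_j+h_1\dot h_j)=:S_1+S_2.
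\]
The bounds $Q_j|h_j|\le\|h\|_{X_1}$ and $Q_j|\dot h_j|\le2\Phi$, with \eqref{CS}, show that $|S_2|\le C_R\|h\|_{X_1}\Phi E$.

To treat $S_1$, let $(y_i)$ be the right-hand side of \eqref{BD} with the fluxes beyond $J_R$ deleted:
\[
y_1=-J_1-\sum_{j=1}^RJ_j,\qquad y_i=J_{i-1}-J_i\quad(2\le i\le R),\qquad y_{R+1}=J_R,
\]
and $y_i=0$ for $i>R+1$. Put $Y:=(\sum_iy_i^2/Q_i)^{1/2}$. We have $\dot c_i=y_i$ for $2\le i\le R$, while $\dot c_1=y_1-\sum_{j>R}J_j$ and $\dot c_{R+1}=y_{R+1}-J_{R+1}$. Collecting the coefficient of each $\dot h_i=\dot c_i/Q_i$ gives
\[
S_1=-\sum_{i=1}^{R+1}\frac{y_i\dot c_i}{Q_i}
=-Y^2+\frac{y_1}{Q_1}\sum_{j>R}J_j+\frac{J_RJ_{R+1}}{Q_{R+1}}
\le-Y^2+C\beta_RTE.
\]
In the last step we used $|y_1|\le CE$, from \eqref{CS}, and $|J_R|\le(b_{R+1}Q_{R+1})^{1/2}E$.

Next, $J_j=\sum_{l\ge1}y_{j+l}$ for $1\le j\le R$, and $1/q_j\le C\theta^l/Q_{j+l}$ by \eqref{aBounds} and \eqref{QDecay}. The triangle inequality in $\ell^2$ therefore yields
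\[
E\le\sum_{l=1}^\infty\Big(\sum_{j=1}^R\frac{y_{j+l}^2}{q_j}\Big)^{1/2}\le C\sum_{l=1}^\infty\theta^{l/2}\,Y\le CY.
\]
Combining these bounds and dividing by $E$, we get
\[
\dot E\le-C^{-1}E+C\beta_RT+C_R\|h\|_{X_1}\Phi
\]
wherever $E>0$. The inequality also holds at any zero of $E$ in $(0,\infty)$ where $E$ is differentiable, since $\dot E=0$ there. Now \eqref{Energy} follows from \eqref{CS} and $\beta_R\ge1$.
\end{proof}

We now combine the two estimates.

\begin{proposition}\label{Prop:Stability}
There is a $\delta>0$ such that, if $\|h(0)\|_{X_1}<\delta$, then
\begin{equation}\label{TotalFlux}
c_1(s)\le\bar z\quad\text{and}\quad\int_s^\infty\Phi\dtau\le C\|v(s)\|_1\qquad\text{for all }s\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\|h\|_{X_1}\le\e$ on a bounded interval $[s,t]$, where $0<\e\le\bar z-z$ will be chosen below. Then $c_1\le\bar z$ on $[s,t]$. Apply Lemma \ref{Lem:L1} with
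\[
d_i=r^{i\wedge R}.
\]
By \eqref{vFlux} and the bound $b_j\le Ca_j$, we have $T\le C\sum_{j>R}a_j|v_j|\le Cr^{-R}D$. Hence \eqref{L1} gives
\[
\int_s^tT\dtau\le Cr^{-R}\Big(M(s)+\int_s^t\Phi\dtau\Big).
\]
Integrating \eqref{Energy} and inserting this bound, we arrive at
\begin{equation}\label{Absorb}
\lambda\int_s^t\Phi\dtau\le E(s)+C\beta_Rr^{-R}M(s)+\big(C\beta_Rr^{-R}+C_R\e\big)\int_s^t\Phi\dtau.
\end{equation}
Since $b_{R+1}\le\overline a(R+1)$ and $Q_{R+1}^{1/R}\to z/z_s$, the lower bound on $r$ in \eqref{rChoice} implies $\beta_Rr^{-R}\to0$. Fix $R$ large, and then $\e$ small, so that $C\beta_Rr^{-R}+C_R\e\le\lambda/2$. Both choices depend only on $z$ and the coefficients.

With $R$ fixed, $E\le C\|v\|_1$ by \eqref{vFlux}. Also $\frac12\|v\|_1\le M\le C\|v\|_1$, because $v_1=0$ and $i-1\le w_i\le r^Ri$. The integral in \eqref{Absorb} is finite, so we conclude that
\begin{equation}\label{FiniteFlux}
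\int_s^t\Phi\dtau\le C\|v(s)\|_1.
\end{equation}
Returning to \eqref{L1} and using Lemma \ref{Lem:Equiv}, we find $\|h(t)\|_{X_1}\le C_*\|h(s)\|_{X_1}$, where $C_*\ge1$ depends only on $z$ and the coefficients.

Let $\delta=\e/C_*$ and $\|h(0)\|_{X_1}<\delta$. If the continuous function $\|h\|_{X_1}$ reached $\e$ at a first time $t$, the last estimate on $[0,t]$ would give $\e<C_*\delta=\e$. Thus $\|h\|_{X_1}<\e$ for all time. In particular $c_1\le\bar z$, and we may let $t\to\infty$ in \eqref{FiniteFlux}.
\end{proof}

\section{Polynomial Decay Estimates}\label{Sec:Decay}

Throughout this section $\|h(0)\|_{X_1}<\delta$, so that \eqref{TotalFlux} holds. Lemma \ref{Lem:L1} then provides a nonincreasing quantity for each polynomial moment.

\begin{lemma}\label{Lem:Lyapunov}
Let $k\ge0$ and $h(0)\in X_{1+k}$. There is a function $F_k:[0,\infty)\to[0,\infty)$ such that, for all $0\le s\le t$,
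\begin{gather}
C_k^{-1}\|v(t)\|_{1+k}\le F_k(t)\le C_k\|v(t)\|_{1+k},\label{FEquiv}\\
F_k(t)+C_k^{-1}\int_s^t\|v\|_k\dtau\le F_k(s).\label{FDecay}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\sigma>0$ with $(1+\sigma)^k\le r$. Then $d_i=(1+\sigma i)^k$ is admissible in Lemma \ref{Lem:L1}. For $i\ge2$, the numbers $d_i$ and $w_i$ are comparable to $i^k$ and $i^{1+k}$ respectively, with constants depending on $k$. Since $v_1=0$ and $a_i\ge\underline a$, it follows that $M$ is comparable to $\|v\|_{1+k}$ and that $D\ge C_k^{-1}\|v\|_k$. Define
\[
F_k(t):=M(t)+K\int_t^\infty\Phi\dtau.
\]
Then \eqref{FEquiv} follows from \eqref{TotalFlux}, and \eqref{FDecay} from \eqref{L1}. Finally, $F_k(t)\le F_k(0)$, which is finite by Lemma \ref{Lem:Equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $A=\|h(0)\|_{X_{1+k}}$. Lemmas \ref{Lem:Equiv} and \ref{Lem:Lyapunov} give
\begin{equation}\label{TopMoment}
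\|v(t)\|_{1+k}\le C_kA\quad\text{for all }t\ge0.
\end{equation}
By Lemma \ref{Lem:Equiv}, this settles the cases $m=k$ and $A=0$. Otherwise set $\nu=k-m>0$. Because $(1+\nu)(1+m)=\nu m+(1+k)$, H\"older's inequality and \eqref{TopMoment} yield
\[
\|v\|_{1+m}^{1+\nu}\le\|v\|_m^\nu\,\|v\|_{1+k}\le C_kA\,\|v\|_m^\nu.
\]
Apply Lemma \ref{Lem:Lyapunov} with $m$ in place of $k$, and put $f=F_m/A$. Then $f(0)\le C_{k,m}$, and for some $\gamma=\gamma_{k,m}>0$,
\[
f(t)+\gamma\int_s^tf^{1+1/\nu}\dtau\le f(s)\qquad\text{for }0\le s\le t.
\]
Thus $f$ is nonincreasing, and $\dot f\le-\gamma f^{1+1/\nu}$ almost everywhere. If $f(t)>0$, then $f^{-1/\nu}$ is nondecreasing on $[0,t]$, with derivative at least $\gamma/\nu$ almost everywhere. The increment of a nondecreasing function dominates the integral of its derivative, so
\[
f(t)^{-1/\nu}\ge f(0)^{-1/\nu}+\gamma t/\nu.
\]
Hence $f(t)\le C_{k,m}(1+t)^{-\nu}$ for all $t\ge0$. By \eqref{FEquiv} and Lemma \ref{Lem:Equiv}, this is \eqref{MainRate}.
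\end{proof}

\begin{remark}
When $B:=\sup_ib_i$ is finite, the exponent $k-m$ cannot be increased. The reason is the long lifetime of large clusters, studied for the linearized equation in \cite{MPCutoff}. Fix $0<\eta<\min\{z,\delta/2\}$, and form initial data from $Q$ by moving mass $\eta$ from size $1$ to size $2n$. A solution exists by \cite{BCP}, where mass-conserving solutions are constructed for $a_i=O(i)$ and any nonnegative data of finite mass. Here $\|h(0)\|_{X_1}=2\eta$ and $\|h(0)\|_{X_{1+k}}\le2\eta(2n)^k$. The quantity $G=\sum_{i>n}(i-n)c_i=\varrho-\sum_i(i\wedge n)c_i$ satisfies
\[
G(0)\ge\eta/2,\qquad \dot G=\sum_{i\ge n}J_i\ge-B\varrho/n.
\]
At time $t_n=\eta n/(4B\varrho)$ we therefore have $G\ge\eta/4$. Since $\sum_{i>n}iQ_i\to0$, it follows that $\|h(t_n)\|_{X_{1+m}}\ge\eta n^m/8$ for large $n$, which rules out any larger exponent in \eqref{MainRate}.
\end{remark}

\end{document}
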